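\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\R}{\mathbb R}
\newcommand{\Mass}{\mathbf M}
\newcommand{\HF}{\operatorname{HF}^{\mathrm{bd}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
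\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1: #2.}\enspace}

\title[Filling bounds under Ricci curvature bounds]{Filling Bounds under Ricci Curvature Bounds:\\ The Sharp Range of Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X^n$ be a closed Riemannian manifold whose Ricci curvature and volume are bounded below and whose diameter is bounded above. We show that these bounds control the mod-two homological filling function of $X$ in a degree $k\ge2$ exactly when $k\ge n-3$. In this range the filling function has a uniform affine bound. For $2\le k\le n-4$ we construct simply connected manifolds with $\Ric\ge n-1$ and volume bounded below that contain arbitrarily small bounding $k$-cycles whose fillings are all arbitrarily large. Under a two-sided Ricci bound the estimate extends to $k\ge n-5$, and so to every degree in dimensions up to six. The threshold $n-3$ also holds for relative cycles in manifolds with convex boundary.
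\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $(X^n,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, and let $1\le k\le n-1$. The $k$th homological filling function of $X$ records how much volume may be needed to fill a null-homologous $k$-cycle of given mass. We ask in which degrees this function can be estimated from the Ricci curvature, the volume and the diameter of $X$.

The question comes from min--max theory. Building on Gromov's filling method \cite{Gromov}, Nabutovsky and Rotman estimated the least mass of a stationary integral varifold by the diameter and the filling functions of lower degree \cite{NR}. Zhang and Zhu proved a free-boundary version \cite{ZZ}. To obtain geometric bounds from these theorems one has to control the filling functions. For noncollapsed four-manifolds with bounded diameter and a two-sided Ricci bound, this was done by Wu and Zhu in degree one \cite{WZ}, and modulo two in every degree by Zhang and Zhu. Both proofs use the decomposition of Cheeger and Naber \cite{CN}, which needs dimension four as well as the upper Ricci bound. As noted in \cite[Section~5]{ZZ}, the method does not reach the intermediate degrees in higher dimensions.

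We answer the question under a lower Ricci bound, in every dimension and every degree $k\ge2$. There is a threshold. An estimate holds when $k\ge n-3$ (Theorem~\ref{thm:fill}), and none holds when $2\le k\le n-4$ (Theorem~\ref{thm:example}). An upper Ricci bound extends the estimate by two more degrees.

In dimension four, then, the upper Ricci bound can be dropped from the mod-two estimates of \cite{ZZ}. In dimension six it cannot: a two-sided bound controls all the filling functions, while a lower bound fails to control the second one.

Chains and homology groups have coefficients in $\Zt$ throughout.

\subsection{Main results}

We use the following functions and classes of manifolds.

\begin{definition}
For $L\ge0$, put
\[
 \HF_k(X;L)=\sup_z\ \inf\{\Mass(Q):\partial Q=z\},
\]
where $z$ ranges over the $k$-cycles of mass at most $L$ that bound in $X$. Let $\mathcal C^-(n,v,D)$ be the class of closed connected $n$-manifolds with
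\[
 \Ric\ge-(n-1),\qquad \Vol(X)\ge v>0,\qquad \diam(X)\le D.
\]
Let $\mathcal C^\pm(n,v,D)$ be the subclass on which also $\Ric\le n-1$.
\end{definition}

If $H_k(X;\Zt)=0$, then $\HF_k$ is the usual filling function. We call two chains \emph{homologous} if their difference is a boundary; they need not be cycles.

\begin{theorem}\label{thm:fill}
Let $n\ge3$ and $1\le k\le n-1$. Assume that either
\begin{enumerate}
\item $X\in\mathcal C^-(n,v,D)$ and $k\ge n-3$, or
\item $X\in\mathcal C^\pm(n,v,D)$ and $k\ge n-5$.
\end{enumerate}
There are constants $a,b$, depending only on $n,v,D$, such that every $(k+1)$-chain $Q_0$ in $X$ is homologous to a chain of mass at most $a\Mass(\partial Q_0)+b$. In particular,
\[
 \HF_k(X;L)\le aL+b\qquad(L\ge0),
\]
and every class in $H_{k+1}(X;\Zt)$ has a representative of mass at most $b$.
\end{theorem}

The main cases are the endpoints $k=n-3$ and $k=n-5$. There the filling has the same dimension as the possible singular set of a limit space. The second theorem shows that the first endpoint is optimal.

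\begin{theorem}\label{thm:example}
Let $2\le k\le n-4$. There are $v>0$ and closed simply connected Riemannian $n$-manifolds $X_i$ with
\[
 \Ric\ge n-1,\qquad \Vol(X_i)\ge v,
\]
that contain bounding $k$-cycles $z_i$ such that
\[
 \Mass(z_i)\to0,\qquad \inf\{\Mass(Q):\partial Q=z_i\}\to\infty.
\]
If $k\le n-5$, the $X_i$ can be chosen mutually diffeomorphic.
\end{theorem}

By Myers' theorem $X_i\in\mathcal C^-(n,v,\pi)$, and $\HF_k(X_i;L)\to\infty$ for every $L>0$. The $z_i$ are reductions of integral boundaries, so the integer filling functions diverge as well.

For a compact manifold $M$ with boundary, let $\HF_k(M,\partial M;L)$ be the corresponding function of bounding relative cycles. The relative estimates of \cite{ZZ} assume a controlled metric on the double of $M$, and \cite[Remark~6.6]{ZZ} makes no claim under convexity of the boundary alone. Since Theorem~\ref{thm:fill}(i) needs no upper curvature bound, convexity is enough.

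\begin{corollary}\label{cor:relative}
Let $M^n$, $n\ge3$, be compact and connected with nonempty convex boundary, and suppose that $\Ric\ge-(n-1)$, $\Vol(M)\ge v$ and $\diam(M)\le D$. If $\max\{1,n-3\}\le k\le n-1$, then
\[
 \HF_k(M,\partial M;L)\le a'L+b',
\]
where $a',b'$ depend only on $n,v,D$. For $2\le k\le n-4$ there is no such bound, even when $\Ric\ge n-1$ and the boundary is totally geodesic.
\end{corollary}

We do not treat degree one in $\mathcal C^-(n,v,D)$ for $n\ge5$. We also do not decide whether the range in Theorem~\ref{thm:fill}(ii) is optimal.

\subsection{Related work}

The case $k=n-1$ of Theorem~\ref{thm:fill} is classical; see \cite{Gallot} for a linear bound. Part (ii) in dimension four is \cite[Propositions~5.4 and~5.6]{ZZ}. The integer estimate in degree one is due to Wu and Zhu \cite{WZ}, and the Einstein case was studied by Fu and Zhu \cite{FZ}. For the area of a minimal hypersurface, Glynn-Adey and Liokumovich obtain bounds from a single sweepout, without filling functions \cite{GAL}.

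Our estimates rest on the structure theory of Cheeger and Colding \cite{CC} and Cheeger and Naber \cite{CN}. We also use the neck decomposition, which was introduced for bounded Ricci curvature by Jiang and Naber \cite{JN} and proved for a lower bound by Cheeger, Jiang and Naber \cite{CJN}. Averaging over translations goes back to the Federer--Fleming deformation theorem \cite{Federer}.

Perelman showed that noncollapsed manifolds of positive Ricci curvature can have large Betti numbers, by cutting holes along a thin edge \cite{Perelman}. Menguy obtained infinite topological type \cite{Menguy}. For collapsed limits with dense topology, see \cite{HNW,Zhou}. Proposition~\ref{prop:cones} is a three-dimensional variant of Perelman's construction, with a slowly varying cone as in Colding and Naber \cite{CoN}. The metric of Lemma~\ref{lem:core} comes from the differential equation that Sha and Yang used for surgery \cite{SY}; see also \cite{Wraith}. Our contribution is to perform such a surgery along a very long submanifold, which turns small topology into a large filling.

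\subsection{Proof strategy and organization}

Consider Theorem~\ref{thm:fill}(i) with $k+1=n-2$. Cover $X$ by almost Euclidean balls whose radii are comparable to a regularity scale $r$. A cubical chain modulo two has multiplicity at most one, so an efficient filling has mass at most about $r^{n-2}$ in each ball. The sum over all balls is about $\int_Xr^{-2}$. Near an edge $\R^{n-2}\times C(S^1)$ this integral diverges logarithmically, because the filling could have a sheet parallel to the edge at every scale.

We remove the logarithm by minimizing $\int r^\alpha\,d\|Q\|$ for a small $\alpha>0$. This functional rewards moving a sheet toward the edge. Comparison with a radial projection shows that about $1/\alpha$ consecutive scales carry no more mass than a fixed multiple of the mass at the top scale, up to small errors. After summation, the mass in conical regions is a small fraction of the total and can be absorbed. The neck decomposition bounds $\int r^{-2}$ on the remaining set. Since $X$ has no uniformly bilipschitz charts, we carry competitors back to $X$ by harmonic charts after a random translation.

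For Theorem~\ref{thm:example}, start from $S^{n-3}\times P$, where $P$ is a three-sphere with $K$ cone points of a fixed small angle. Near each of the $K$ edges we perform a surgery at scale $w$ along a curve that passes through a fixed region with spacing $w$. When $k=n-4$, this creates a tube $S^1\times S^k$ of radius about $w$ and length about $w^{-k}$. Two antipodal cross-sections bound, but only at a cost comparable to one. Summing over the edges gives a cycle of mass about $Kw^k$ and filling mass at least about $K$.

Section~\ref{sec:inputs} states the results on Ricci curvature that we use. Section~\ref{sec:windows} constructs the charts, and Section~\ref{sec:closed} proves Theorem~\ref{thm:fill}. Section~\ref{sec:examples}, which is independent of these, proves Theorem~\ref{thm:example}. Manifolds with boundary are treated in Section~\ref{sec:relative}.

\section{Chains, cones and necks}\label{sec:inputs}

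Chains are integral flat chains modulo two \cite[4.2.26]{Federer}. We use their compactness theorem, slicing, the homotopy formula and the deformation theorem. The mass measure of $Q$ is $\|Q\|$.

In Sections~\ref{sec:inputs}--\ref{sec:closed}, put $q=2$ in case (i) of Theorem~\ref{thm:fill} and $q=4$ in case (ii). For $n\le4$ the second case is contained in the first, so we assume $n>q$. Put $m=k+1\ge n-q$. Constants $c,C$ depend only on $n,v,D$ unless we say otherwise. By volume comparison, balls of radius $s\le10$ have volume between $cs^n$ and $Cs^n$, and $X$ is uniformly doubling. A \emph{limit} is a pointed Gromov--Hausdorff limit of manifolds $(X_i,s_i^{-2}g_i)$, with $(X_i,g_i)$ in the given class and $s_i$ bounded.

\begin{theorem}\label{thm:structure}
The following statements hold.
\begin{enumerate}
\item Volumes of balls converge to those of the limit. If a unit ball has almost nonnegative Ricci curvature and almost Euclidean volume, then the ball of half the radius is Gromov--Hausdorff close to a Euclidean ball.
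\item A limit of the form $\R^{n-q+1}\times C(Z)$ is $\R^n$. In a limit of the form $\R^{n-q}\times C(Z)$, the space $Z$ is a circle of length $2\pi\beta$ with $c\le\beta\le1$ if $q=2$, and a space form $S^3/G$ with $|G|\le C$ if $q=4$. In the latter case the convergence is $C^1$ on compact sets disjoint from $\R^{n-4}\times\{0\}$.
\item A harmonic function on a ball of a limit is, on smaller balls, a uniform limit of harmonic functions on the approximating manifolds.
\item There is $\eps=\eps(n)>0$ with the following property. If $\Ric\ge-\eps$ and $u:B_4(x)\to\R^n$ is a harmonic $\eps$-Gromov--Hausdorff approximation to a Euclidean ball, then $u$ is a smooth embedding on $B_1(x)$, and there
\begin{equation}\label{eq:holder}
 \tfrac12d(y,y')^{1+1/(2n)}\le|u(y)-u(y')|\le2d(y,y').
\end{equation}
Such a map exists whenever $B_8(x)$ is sufficiently close to a Euclidean ball.
\end{enumerate}
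\end{theorem}

For (i) see \cite{Colding,CC}, and for (ii) see \cite{Anderson,CC,CN}. Part (iii) is \cite[Corollary~4.12]{AH} combined with the Cheng--Yau gradient estimate. Part (iv) is the canonical Reifenberg theorem \cite[Theorem~7.10]{CJN}, whose proof applies to any harmonic splitting map; see also \cite[Theorem~3.8]{HZ}.

We call the spaces $\R^{n-q}\times C(Z)$ in (ii) \emph{model cones}. We write $x$ for the coordinate on the \emph{axis} $\R^{n-q}$ and $\rho$ for the distance to it. The ball of radius $c\rho$ about a point off the axis is Euclidean. In a model cone other than $\R^n$, the axis is exactly the singular set.

A ball $B_s(y)$ is \emph{$(j,\eps)$-symmetric} if it is $\eps s$-close to the ball of radius $s$ about a vertex of some cone $\R^j\times C(Z)$. A \emph{$(\delta,\eta)$-neck} is an $(n-q,\delta,\eta)$-neck region in the sense of \cite[Section~2]{CJN}. It has the form
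\[
 \cN=B_{2a}(o)\setminus\bigcup_{y\in\cZ}\overline B_{t_y}(y),
\]
where $\cZ\ni o$ is a closed set of centers. Of its defining properties we use the following three.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item For $y\in\cZ$ and $t_y\le s\le a/\delta$, the ball $B_s(y)$ is $(n-q,\delta^2)$-symmetric but not $(n-q+1,\eta)$-symmetric.
\item If also $B_{2s}(y)\subset B_{2a}(o)$, the approximation in (N1) carries the axis to within $s/100$ of $\cZ$.
\item The function $y\mapsto t_y$ is $\delta$-Lipschitz.
\end{enumerate}
On a smooth manifold $t_y>0$. Also $a\le C\delta$, by (N1) and the diameter bound.

\begin{theorem}[Cheeger--Jiang--Naber]\label{thm:neck}
Let $\eta>0$, and let $\delta>0$ be sufficiently small.
\begin{enumerate}
\item Up to a set of volume zero, $X$ is covered by sets $\cN_i\cap B_{a_i}(o_i)$, where the $\cN_i$ are $(\delta,\eta)$-necks, and by balls $B_{b_j}(x_j)$, $b_j\le1$, whose doubles are $(n-q+1,2\eta)$-symmetric. Moreover,
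\[
 \sum_ia_i^{n-q}+\sum_jb_j^{n-q}\le C(n,v,D,\delta,\eta).
\]
\item In each neck, the measure $\nu=\sum_{y\in\cZ}t_y^{n-q}\delta_y$ satisfies $cs^{n-q}\le\nu(B_s(y))\le Cs^{n-q}$ whenever $y\in\cZ$, $s\ge t_y$ and $B_{2s}(y)\subset B_{2a}(o)$.
\end{enumerate}
\end{theorem}

These are the Neck Decomposition and Neck Structure Theorems of \cite[Section~2]{CJN}, applied to boundedly many unit balls. We use (ii) in the following form. Suppose that $y_i\in\cZ\cap B_{3a/2}(o)$, that $t_{y_i}\le R_i\le a/100$, and that the balls $B_{R_i/5}(y_i)$ are disjoint. Then
\begin{equation}\label{eq:packing}
 \sum_iR_i^{n-q}\le Ca^{n-q}.
\end{equation}
Indeed, each ball has $\nu$-measure at least $cR_i^{n-q}$, by (ii) or because of the atom at its center. By (N3) all $t_y$ are at most $a/10$, so the upper bound in (ii) applies to a bounded cover of $\cZ\cap B_{8a/5}(o)$ by balls of radius $a/10$.

\section{The regularity scale and conical charts}\label{sec:windows}

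This section shows that most points of $X$ lie in conical charts over a long range of scales. The exceptional set is estimated in Proposition~\ref{prop:count}.

Let $V(s)$ be the volume of a hyperbolic $s$-ball. For a small $\eps_0=\eps_0(n)<1$, define
\[
 r(x)=\sup\bigl\{s\le\eps_0:\ \Vol B_s(y)\ge(1-\eps_0)V(s)\text{ for all }y\in B_s(x)\bigr\}.
\]
This function is positive, and it is $1$-Lipschitz by the Bishop--Gromov inequality. Theorem~\ref{thm:structure} gives two further properties.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item After rescaling $r(x)/16$ to one, there is an embedding $u$ of $B_1(x)$ with $u(x)=0$ that satisfies \eqref{eq:holder}. Its image contains $B_{1/4}(0)$.
\item If $s\le10$ and $B_s(x)$ is $\eps_1s$-close to a Euclidean ball, where $\eps_1=\eps_1(n)$, then $r(x)\ge cs$.
\end{enumerate}
By compactness, Theorem~\ref{thm:structure}(ii) and (R2), we can fix $\eta>0$ so that $r\ge cs$ on $B_s(x)$ whenever $s\le1$ and $B_{2s}(x)$ is $(n-q+1,2\eta)$-symmetric.

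A diffeomorphism $\Phi$ from an open subset of $X$ onto $\Omega\subset\R^n$ is an \emph{$(L,\Theta,\kappa)$-chart} if $|d\Phi|\le L$ and
\begin{equation}\label{eq:chart}
 \Vol\Phi^{-1}(B_t(\xi))\le\Theta\,t^n(\kappa/t)^{1/2}
 \quad\text{whenever $t\le\kappa$ and $B_t(\xi)\subset\Omega$}.
\end{equation}
Since $2n^2/(2n+1)\ge n-\frac12$, the map in (R1) is a $(2,C\kappa^{-1/2},\kappa)$-chart for every $\kappa\le1$.

For $0<\sigma<1/10$, consider the flat domain
\[
 \Omega_\sigma=\{|x|<4,\ \sigma/4<\rho<4\}\subset\R^{n-q}\times(\R^q/G).
\]
Here $G$ is trivial if $q=2$, and is a group from Theorem~\ref{thm:structure}(ii) if $q=4$.

\begin{definition}
A pair $(p,s)$, with $p\in X$ and $s>0$, is a \emph{$\sigma$-window} if, in the metric $s^{-2}g$, there are $U\subset B_{10}(p)$ and a diffeomorphism $\Phi:U\to\Omega_\sigma$ with the following properties. We regard $x$ and $\rho$ as functions on $U$.
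\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3em]
\item If $q=4$, then $\Phi$ is locally $L$-bilipschitz. If $q=2$, it is an $(L,L,\kappa)$-chart for some $\kappa\le\sigma/8$.
\item On $U$ we have $\rho/L\le r/s\le L\rho$.
\item The set $U^-=\{|x|<1,\ \sigma<\rho<1\}$ contains every $y\in B_{1/2}(p)$ with $r(y)\ge2\sigma s$.
\end{enumerate}
\end{definition}

The constant $L=L(n,v,D)$ is fixed by the next proof. It is essential that $L$ does not depend on $\sigma$.

\begin{lemma}\label{lem:window}
There is $c_*=c_*(n,v,D)\in(0,1)$ with the following property. For every $\sigma$ there is $\Lambda>1$ such that, for sufficiently small $\delta$, every $(\delta,\eta)$-neck satisfies:
\begin{enumerate}
\item $r(x)\ge c_*d(x,\cZ)$ for $x\in\cN\cap B_a(o)$.
\item Put $R(y)=\max\{t_y,r(y)\}$. If $p\in\cZ$, $d(p,o)+\Lambda s\le2a$, and $R\le s/\Lambda$ on $\cZ\cap B_{\Lambda s}(p)$, then $(p,s)$ is a $\sigma$-window.
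\end{enumerate}
\end{lemma}

\begin{proof}
We argue by contradiction, along sequences of necks with $\delta_i\to0$ and $\Lambda_i\to\infty$. Suppose that $y_i\in\cZ_i$ and $t_{y_i}\le s_i\le a_i$. Then $s_i\to0$. By (N1), a subsequence of $(X_i,s_i^{-2}g_i,y_i)$ converges to a model cone $Y\ne\R^n$ pointed on its axis. The approximate axes in (N2) converge to the singular set of $Y$.

\step1{Proof of \textup{(i)}}
Let $p$ be a center nearest to $x$, and put $d=d(x,p)$. Then $t_p<d$ and $t_o<a$. Take $(y,s)=(p,2d)$ if $d\le a/10$, and $(y,s)=(o,a)$ otherwise. In both cases (N2) applies, $x\in B_s(y)$, and $s/10\le d\le s$. In the limit, the axis point nearest to $x$ is within $s/100$ of the centers, so $\rho(x)\ge s/20$. Thus a ball of radius $cs$ about $x$ is Euclidean, and (R2) gives (i).

\step2{The regularity scale in \textup{(ii)}}
Rescale at $(p_i,s_i)$, and let $\cZ_\infty\subset Y$ be the limit of the sets of centers. The opening observation applies at every point of $\cZ_\infty$ and every scale. Hence $\cZ_\infty$ lies on the axis, and for $y\in\cZ_\infty$ every axis point in $B_t(y)$ is within $t/100$ of $\cZ_\infty$. Given an axis point $y'$, take $y$ nearest to it and $t=2d(y,y')$. This forces $y'\in\cZ_\infty$, so $\cZ_\infty$ is the whole axis.

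It follows that $r/s_i\to0$ along the axis. The Lipschitz bound and (R2) give
\[
 c\rho-o(1)\le r/s_i\le\rho+o(1)
\]
on bounded sets. Therefore (W2) and (W3) hold for any maps $\Phi_i$ whose coordinates $x,\rho$ converge uniformly to those of $Y$. If $q=4$, the $C^1$ convergence supplies such maps satisfying (W1).

\step3{The chart for $q=2$}
Write the metric of $Y$ as $|dx|^2+d\rho^2+\beta^2\rho^2d\theta^2$. The map $h=(x,\rho^{1/\beta}e^{i\theta})$ is harmonic. Put $\Upsilon(x,\zeta)=(x,|\zeta|^{\beta-1}\zeta)$. Then $\Upsilon\circ h=(x,\rho e^{i\theta})$ is a $\beta^{-1}$-bilipschitz homeomorphism onto $\R^n$. Choose harmonic maps $h_i$ converging uniformly to $h$ on $B_{20}$, and put $\Phi_i=\Upsilon\circ h_i$.

Let $y$ range over the compact set $\{|x|\le5,\ \sigma/5\le\rho\le5\}$. In flat coordinates at $y$ we have $h(\xi)=h(y)+A\xi+O(|\xi|^2)$, with $A$ invertible. For a small $\kappa_0=\kappa_0(\sigma,\beta)$ and large $i$, the harmonic map $u_i=A^{-1}(h_i-h(y))$ satisfies Theorem~\ref{thm:structure}(iv) at scale $\kappa_0$ about a point close to $y$. The map $\xi\mapsto\Upsilon(h(y)+A\xi)$ has the same differential at zero as $\Upsilon\circ h$. So it is $2\beta^{-1}$-bilipschitz on $B_{3\kappa_0}$, after decreasing $\kappa_0$. Thus on each of these $\kappa_0$-balls $\Phi_i$ is an embedding, $|d\Phi_i|\le C$, and
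\begin{equation}\label{eq:localholder}
 |\Phi_i(y')-\Phi_i(y'')|\ge c\kappa_0\bigl(d(y',y'')/\kappa_0\bigr)^{1+1/(2n)}.
\end{equation}

Put $\kappa=c\kappa_0$, with $c$ small. Since $\Phi_i$ converges uniformly to a bilipschitz homeomorphism, two points whose images are within $2\kappa$ lie in one of these balls. Hence $\Phi_i$ is injective. Its image meets $\Omega_\sigma$ in a nonempty open and closed set, so it contains $\Omega_\sigma$. Finally, \eqref{eq:localholder} and the volume bound for balls give \eqref{eq:chart} with $\Theta\le C$. This proves (W1).
\end{proof}

Call $x\in X$ \emph{good} if, for every $s\in2^{\mathbb Z}$ with
\begin{equation}\label{eq:range}
 4r(x)/c_*\le s\le r(x)/(4\sigma),
\end{equation}
there is a $\sigma$-window $(p,s)$ with $d(x,p)\le s/4$. Call the other points \emph{bad}.

\begin{proposition}\label{prop:count}
The bad points lie in a measurable set $E$ with
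\[
 \int_Er^{-q}\,d\Vol\le C(n,v,D,\sigma).
\]
\end{proposition}

\begin{proof}
Constants may now depend on $\sigma$. Apply Theorem~\ref{thm:neck}, with $\delta$ as in Lemma~\ref{lem:window}. By the choice of $\eta$, the ball $B_{b_j}(x_j)$ contributes at most $Cb_j^{n-q}$. It suffices to show that the bad points of each set $\cN\cap B_a(o)$ contribute at most $Ca^{n-q}$.

This is clear for the points with $r\ge a/C_1$, where $C_1$ is a large constant. Let $x$ be a bad point with $r(x)<a/C_1$, and let $p$ be a nearest center. By Lemma~\ref{lem:window}(i), $t_p<d(x,p)\le r(x)/c_*$. So $(p,s)$ fails to be a window for some $s$ in \eqref{eq:range}. For large $C_1$ we have $d(p,o)+\Lambda s<3a/2$. Lemma~\ref{lem:window}(ii) then gives $y\in\cZ\cap B_{\Lambda s}(p)$ with $R(y)>s/\Lambda$. Since $r$ and $t_y$ are $1$-Lipschitz,
\[
 d(x,y)\le C_2r(x),\qquad r(x)/C_2\le R(y)\le C_2r(x),
\]
with $C_2$ independent of $C_1$. Take $C_1\ge100C_2$.

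Among all the centers $y$ obtained in this way, choose a maximal family $y_i$ for which the balls $B_{R(y_i)/5}(y_i)$ are disjoint. Each such $y$ is within $R(y_i)$ of some $y_i$ with $R(y_i)$ comparable to $R(y)$. Hence $x\in B_{CR(y_i)}(y_i)$ and $r(x)\ge R(y_i)/C$. The integral over all points with these two properties is at most $C\sum_iR(y_i)^{n-q}$, and \eqref{eq:packing} completes the proof.
\end{proof}

\section{Closed filling estimates}\label{sec:closed}

The inverse of a chart has no Lipschitz bound. The first lemma shows that this costs only a constant factor after a random translation.

\begin{lemma}\label{lem:pullback}
Let $\Phi:U\to\Omega$ be an $(L,\Theta,\kappa)$-chart, and let $S$ be an $m$-chain such that $\Omega$ contains the closed $\kappa$-neighborhood of its support. Let $\omega>0$ be continuous on $\Omega$, with $\omega(\xi')\le2\omega(\xi)$ when $|\xi-\xi'|\le\kappa$. There is a chain $\widetilde S$ in $U$, homologous to $\Phi^{-1}_\#S$, with
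\[
 \int\omega\circ\Phi\,d\|\widetilde S\|\le C(n,L)\,\Theta\left(\int\omega\,d\|S\|+\kappa\int\omega\,d\|\partial S\|\right).
\]
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $\Phi^{-1}$. The $m$-dimensional Jacobian of $\Phi^{-1}$ on any plane is at most the product of its $m$ largest singular values. This product equals $J$ times the product of $n-m$ singular values of $d\Phi$, so it is at most $L^{n-m}J$.

For $|e|<\kappa$, let $S_e$ be the translate of $S$ by $e$, and let $H_e$ be the chain swept out by $\partial S$ during the translation. Then $S_e+H_e$ is homologous to $S$ in $\Omega$. The weighted mass of $\Phi^{-1}_\#(S_e+H_e)$ is at most
\[
 C\int\omega(\xi)J(\xi+e)\,d\|S\|(\xi)
 +C\kappa\int_0^1\!\!\int\omega(\xi)J(\xi+te)\,d\|\partial S\|(\xi)\,dt.
\]
By \eqref{eq:chart}, the average of $J(\xi+te)$ over $|e|<\kappa$ is at most $C\Theta t^{-1/2}$. This is integrable in $t$, so some $e$ gives the stated bound.
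\end{proof}

Fix $Q_0$, put $z=\partial Q_0$, and let $0<\alpha<1$. Since $r^\alpha$ is positive and continuous, the compactness theorem gives a chain $Q$ that minimizes
\[
 \int r^\alpha\,d\|Q\|
\]
among chains homologous to $Q_0$. Write $\mu=\|Q\|$. If $Q'=Q\res V$ is an integral chain and $\widetilde S$ is homologous to $Q'$, then comparison with $Q-Q'+\widetilde S$ gives
\begin{equation}\label{eq:minimal}
 \int_Vr^\alpha\,d\mu\le\int r^\alpha\,d\|\widetilde S\|.
\end{equation}
The constants in the next two lemmas do not depend on $\alpha$ or $\sigma$.

Choose a maximal family of points $x_i$ for which the balls $B_{r_i/5}(x_i)$ are disjoint, where $r_i=2^{-10}r(x_i)$. The balls $B_i=B_{r_i}(x_i)$ cover $X$, and the balls $B_i^*=B_{64r_i}(x_i)$ have bounded overlap.

\begin{lemma}\label{lem:ball}
For every $\eps\in(0,1)$ there is $C_\eps$ such that
\[
 \mu(B_i)\le\eps\,\mu(B_i^*)+r_i\|z\|(B_i^*)+C_\eps r_i^m.
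\]
\end{lemma}

\begin{proof}
Rescale $B_i^*$ to unit radius and take $u$ from (R1). Choose $t\in(1/32,1/16)$ so that the boundary $T$ of $Q'=Q\res\{|u|<t\}$ satisfies
\[
 \Mass(T)\le C\mu(B_i^*)+\|z\|(B_i^*).
\]
The set $\{|u|<t\}$ contains $B_i$.

Let $\kappa$ be small. By the deformation theorem, $u_\#T$ differs from a cycle of the cubical $\kappa$-grid by the boundary of a chain of mass at most $C\kappa\Mass(T)$. The cubical cycle bounds a cubical chain in a cube of bounded size. Modulo two, this chain has no more mass than the $m$-skeleton of the cube, which is at most $C\kappa^{m-n}$. After nearest-point projection to $\overline B_{1/16}(0)$, we obtain a filling $S$ of $u_\#T$ in that ball with
\[
 \Mass(S)\le C\kappa\Mass(T)+C\kappa^{m-n}.
\]

Lemma~\ref{lem:pullback}, with $\omega=1$ and $\Theta=C\kappa^{-1/2}$, gives a filling $\widetilde S$ of $T$ of mass at most $C\kappa^{1/2}\Mass(T)+C\kappa^{m-n-1/2}$. It is homologous to $Q'$, because both lie in the topological ball $u^{-1}(B_{1/4}(0))$. The weight $r^\alpha$ varies by at most a factor two on $B_i^*$. Apply \eqref{eq:minimal} and choose $\kappa$ small.
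\end{proof}

The estimate in a window has no additive constant.

\begin{lemma}\label{lem:sink}
If $(p,s)$ is a $\sigma$-window, then
\[
 \int_{U^-}\Bigl(\frac rs\Bigr)^\alpha d\mu\le C\int_U\Bigl(\frac rs+\sigma^\alpha\Bigr)d\mu+C\int_Ur\,d\|z\|.
\]
\end{lemma}

\begin{proof}
Work in the metric $s^{-2}g$. By (W2) we may replace $r/s$ by $\rho$. Let $I$ denote the resulting right-hand side, without its constants.

Put $V=\{|x|<a_1,\ a_2<\rho<a_3\}$, where $a_1,a_3\in(1,2)$ and $a_2\in(\sigma/2,\sigma)$. Let $Q'=Q\res V$ and $T=\partial Q'$. Average the slices over the three parameters. The faces $|x|=a_1$ and $\rho=a_3$ contribute at most $C\int_U\rho\,d\mu$ to $\int\rho^{1+\alpha}d\|T\|$. The face $\rho=a_2$ contributes at most $C\sigma^{1+\alpha}\sigma^{-1}\mu(U)$. The rest of $T$ is $z\res V$. So the parameters can be chosen with
\begin{equation}\label{eq:slices}
 \int\rho^{1+\alpha}\,d\|T\|\le CI.
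\end{equation}

In $\Omega_\sigma$, let $h_t$, $0\le t\le1$, move each point of $\{\rho\ge a_2\}$ radially and at constant speed to the level $\rho=a_2$. These maps are locally $1$-Lipschitz and do not increase $\rho$, and the speed of a point is at most $\rho$. Put
\[
 S=(h_1)_\#\Phi_\#Q'+h_\#\bigl([0,1]\times\Phi_\#T\bigr).
\]
This chain is homologous to $\Phi_\#Q'$ in $\Omega_\sigma$, and
\[
 \int\rho^\alpha\,d\|S\|\le C\sigma^\alpha\mu(U)+C\int\rho^{1+\alpha}\,d\|T\|\le CI.
\]

If $q=4$, put $\widetilde S=\Phi^{-1}_\#S$. If $q=2$, apply Lemma~\ref{lem:pullback} with $\omega=\rho^\alpha$. Its boundary term is bounded by \eqref{eq:slices}, since $\kappa\le\rho$. In both cases $\widetilde S$ is homologous to $Q'$ and $\int\rho^\alpha d\|\widetilde S\|\le CI$. Since $U^-\subset V$, \eqref{eq:minimal} and (W2) prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Define $\sigma$ by $\sigma^\alpha=\alpha^2$. For small $\alpha$,
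\begin{equation}\label{eq:parameters}
 \alpha\log(1/\sigma)=2\log(1/\alpha)\ \text{ is large},\qquad \sigma^\alpha\log(1/\sigma)\le1.
\end{equation}
Let $X_0$ be the union of those $B_i$ that contain a good point.

\step1{The mass in $X_0$}
For each $s\in2^{\mathbb Z}$, choose a maximal $s/8$-separated set among the points $p$ for which $(p,s)$ is a $\sigma$-window. We sum Lemma~\ref{lem:sink} over all these windows.

Let $y\in B_i$, where $B_i$ contains the good point $x$. For each $s$ in \eqref{eq:range}, some selected center is at distance less than $s/2$ from $y$, and $r(y)\ge r(x)/2\ge2\sigma s$. By (W3), $y$ lies in the corresponding set $U^-$. By \eqref{eq:parameters}, the range \eqref{eq:range} contains at least $1/\alpha$ dyadic scales. On its first $1/\alpha$ scales we have $(r(y)/s)^\alpha\ge c$. The sum of the left-hand sides is therefore at least $c\alpha^{-1}\mu(X_0)$.

An arbitrary point $y$ lies in boundedly many of the selected sets $U$ at each scale. By (W2), it does so only when $c\sigma\le r(y)/s\le C$. The sum of $r(y)/s+\sigma^\alpha$ over these windows is thus at most $C+C\sigma^\alpha\log(1/\sigma)\le C$. Since $r\le1$, we obtain
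\[
 \mu(X_0)\le C\alpha\,\Mass(Q)+C\alpha\log(1/\sigma)\,\Mass(z).
\]
Fix $\alpha$ so that the first term is at most $\frac14\Mass(Q)$. This also fixes $\sigma$.

\step2{The remaining mass}
The other balls $B_i$ consist of bad points. Since $m\ge n-q$, Proposition~\ref{prop:count} gives
\[
 \sum r_i^m\le\sum r_i^{n-q}\le C\int_Er^{-q}\,d\Vol\le C,
\]
where the sums run over those balls. Sum Lemma~\ref{lem:ball} over them, with $\eps$ small compared with the overlap of the $B_i^*$. This yields
\[
 \mu(X\setminus X_0)\le\tfrac14\Mass(Q)+C\Mass(z)+C.
\]
The mass of $Q$ is finite. Adding the two estimates gives $\Mass(Q)\le C\Mass(z)+C$.
\end{proof}

\section{Manifolds with large filling functions}\label{sec:examples}

We construct metrics with $\Ric>1$ and rescale them at the end. The first lemma is Perelman's gluing theorem \cite{Perelman}, proved in detail in \cite{BWW}. We recall the argument to record that it preserves any strict lower bound.

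\begin{lemma}\label{lem:glue}
Let two Riemannian manifolds with $\Ric>c$ be glued by an isometry of compact boundary components. Suppose that the sum of the outward second fundamental forms is positive definite. Then the metric can be smoothed with $\Ric>c$, by an arbitrarily $C^0$-small change in an arbitrarily small neighborhood of the seam. The smoothing preserves isometries of the glued space that preserve both pieces.
\end{lemma}

\begin{proof}
In normal coordinates the metric is $dt^2+g_t$, and the jump $g'_{0+}-g'_{0-}$ is negative definite. On $|t|\le\eps$, replace $g_t$ by the cubic polynomial in $t$ with the same values and first derivatives at $\pm\eps$. Then $g_t''=(g'_{0+}-g'_{0-})/(2\eps)+O(1)$, while $g_t$, $g_t'$ and their tangential derivatives stay bounded. The normal and tangential Ricci curvatures are $-\frac12\operatorname{tr}g_t''+O(1)$ and $-\frac12g_t''+O(1)$, and the mixed terms are bounded. So $\Ric>c$ for small $\eps$. The new metric is $C^1$ and piecewise smooth. Mollification in $t$ preserves the inequality, because the Ricci tensor is affine in the second derivatives.
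\end{proof}

We use the function $W(\xi)=(1+\xi^2)^{-1/8}$ twice. With $W_1=(1+\xi^2)^{-9/8}$, it satisfies
\begin{equation}\label{eq:W}
 W'=-\tfrac14\xi W_1,\qquad |W''|\le W_1,\qquad W''+2W'/\xi\le-\tfrac3{16}W_1.
\end{equation}

\subsection{Three-spheres with many cone points}

\begin{proposition}\label{prop:cones}
For $0<\lambda\le1/4$ there is $v_\lambda>0$ with the following property. For every $K\ge1$, the three-sphere with $K$ punctures has a metric with $\Ric>1$ that equals
\[
 d\rho^2+\lambda^2\sin^2\!\rho\,g_{S^2},\qquad 0<\rho<\rho_K\le\tfrac12,
\]
near each puncture, and has volume at least $v_\lambda$ outside these neighborhoods.
\end{proposition}

\begin{proof}
\step1{Holes along a thin edge}
Put $\beta=\lambda^2/4$ and $F(t)=t\bigl(\beta+(1-\beta)W(t/\sigma)\bigr)$, with $\sigma$ small. Define $p=tF'/F$ and $f=-F''/F$. By \eqref{eq:W},
\[
 \tfrac34\le p\le1,\qquad f\ge\frac{3(1-p)}{4t^2}.
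\]
Moreover $p\to1$ uniformly on compact subsets of $(0,1]$ as $\sigma\to0$. The metric
\[
 d\phi^2+\cos^2\!\phi\,dx^2+F(\sin\phi)^2d\theta^2,\qquad 0\le\phi\le\pi/2,
\]
is smooth on $S^3$. Its curvature operator has eigenvalues $1$, $p$ and $p+f\cos^2\phi$.

The coordinates $(\phi,x)$ describe a unit hemisphere. Remove the $K$ balls lying over the half-discs of radius $a=1/(10K)$ centered at equally spaced points of its equator. In polar coordinates about a center, the boundary of a half-disc satisfies $t=\sin\phi=\sin a\sin\psi$. So the boundary of a ball has metric $\sin^2\!a\,d\psi^2+F(t)^2d\theta^2$, principal curvatures $\cot a$ and $p\cot a$, and Gauss curvature
\[
 p/\sin^2\!a+f\cos^2\!\psi.
\]
Where $\cot^2\psi\ge4/3$, this is at least $1/\sin^2a$. Elsewhere $t\ge\frac12\sin a$, and it is at least $1/\sin^2a-\frac12$ if $\sigma$ is small. The area of the boundary tends to $4\pi\beta\sin^2a$ as $\sigma\to0$.

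Multiply the metric by $1/4$. Now $\Ric>1$. Each boundary sphere has principal curvatures at most $\kappa=2\cot a$, Gauss curvature at least $\kappa^2+2$, and area at most $2\pi\beta\sin^2a$. Define $\rho_*<\pi/2$ by $\cot^2\rho_*=\kappa^2+\frac12$, and write the boundary metric as $\sin^2\!\rho_*\,g_0$. Then $g_0$ has curvature greater than one and area $4\pi A$, where $A\le2\beta=\lambda^2/2$. The region $\phi\ge\pi/4$ will not be changed, and it supplies $v_\lambda$.

\step2{A path of cross-sections}
In action--angle coordinates,
\[
 g_0=\frac{dy^2}{\Theta_0(y)}+\Theta_0(y)\,d\theta^2,\qquad |y|\le A.
\]
Such a metric is smooth on $S^2$ when $\Theta_0$ is smooth, positive in the interior, and satisfies $\Theta_0(\pm A)=0$ and $\Theta_0'(\pm A)=\mp2$. Its curvature is $-\Theta_0''/2$. Interpolate linearly between $\Theta_0$ and $\Theta_1=(A^2-y^2)/A$. This gives a smooth path $g_s$, $0\le s\le1$, with constant area form, from $g_0$ to $g_1=Ag_{S^2}$. Its curvatures $\mathcal K_s$ exceed one. Choose $\eps\in(0,1/4)$ with $\mathcal K_se^{-2\eps}\ge1+\eps$.

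\step3{Filling the holes}
Put $\tau=\log\tan(\rho/2)$, and let $\tau_*$ correspond to $\rho_*$. For large $T$, choose $s(\tau)$ equal to zero near $\tau_*$ and to one for $\tau\le\tau_*-T$, with first and second derivatives at most $C/T$. Choose a smooth nondecreasing $b(\tau)\ge0$ that equals $\eps/T$ on $[\tau_*-T,\tau_*]$, vanishes for very negative $\tau$, and has integral $\log(\lambda/\sqrt A)$. This is possible because $\log(\lambda/\sqrt A)>\eps$. Set $u=\int_\tau^{\tau_*}b$ and $\varphi=e^u\sin\rho$, and consider
\[
 d\rho^2+\varphi^2g_s,\qquad 0<\rho\le\rho_*.
\]
Near $\rho=0$ this is the required cone.

Primes denote $\rho$-derivatives. Since $b\le1/4$ and $\cos\rho\ge1/2$,
\[
 \frac{\varphi'}\varphi=\frac{\cos\rho-b}{\sin\rho},\qquad
 -\frac{\varphi''}\varphi=1+\frac{db/d\tau+b(\cos\rho-b)}{\sin^2\rho}\ge1+\frac b{4\sin^2\rho}.
\]
The shape operator of a level is $(\varphi'/\varphi)I+s'B$, where $B=\frac12g_s^{-1}\partial_sg_s$ is trace-free. The radial Ricci curvature is $-2\varphi''/\varphi-s'^2|B|^2$, and the mixed part is $s'\operatorname{div}B$. The tangential part is $(\mathcal K_s-\varphi'^2)/\varphi^2-\varphi''/\varphi$, plus multiples of $s''$, $s'^2$ and $s'\varphi'/\varphi$. Hence, in an orthonormal frame, $\sin^2\!\rho\,(\Ric-2)$ has
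\begin{itemize}
\item radial entry at least $b/2-C/T^2$,
\item tangential eigenvalues at least $\mathcal K_se^{-2u}-1-C/T$,
\item mixed entries at most $C/T$ in absolute value.
\end{itemize}
The terms involving $C$ occur only where $s$ varies. There $b=\eps/T$ and $u\le\eps$, so the form is positive for large $T$. Where $s=1$, we have $\mathcal K_se^{-2u}\ge\lambda^{-2}>1$. Thus $\Ric\ge2$.

The outer boundary has metric $\sin^2\!\rho_*\,g_0$ and principal curvatures $(\cos\rho_*-\eps/T)/\sin\rho_*$, which exceed $\kappa$ for large $T$. Insert one copy in each hole by Lemma~\ref{lem:glue}.
\end{proof}

\subsection{The core of the surgery}

\begin{lemma}\label{lem:core}
Let $k\ge2$ and $\nu=(k-1)/4$. Let $A(\tau)$ solve $A''=\nu A^{-2\nu-1}$ with $A(0)=1$ and $A'(0)=0$. Then
\[
 g_Z=d\tau^2+A^2g_{S^k}+\nu^{-2}A'^2g_{S^2}
\]
is a smooth metric on $Z=S^k\times\R^3$, and
\[
 A'^2=1-A^{-2\nu},\quad \Ric\ge\nu A^{-2\nu-2},\quad \Delta(A^2)\ge1,\quad |\nabla^2(A^2)|\le C(k).
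\]
\end{lemma}

\begin{proof}
The function $A$ is even, and $H=A'/\nu$ is odd with $H'(0)=1$. So the metric is smooth. The first identity follows by differentiation. Put $y=\nu A^{-2\nu-2}$. Then $A''/A=A'H'/(AH)=y$ and $H''/H=-(2\nu+1)y$. By Cauchy's mean value theorem,
\[
 \frac{1-H'^2}{H^2}=\nu^2\,\frac{1-A^{-4\nu-2}}{1-A^{-2\nu}}\ge(2\nu+1)y.
\]
The Ricci curvatures in the three directions are therefore
\begin{align*}
 \Ric_\tau&=-ky+2(2\nu+1)y=y,\\
 \Ric_{S^k}&=-y+(k-1)y/\nu-2y=y,\\
 \Ric_{S^2}&\ge2(2\nu+1)y-ky=y.
\end{align*}
The Hessian of $A^2$ has eigenvalues $2AA''+2A'^2$, $2A'^2$ and $2AA''$. These are bounded, and the trace is $6\nu A^{-2\nu}+2(k+1)(1-A^{-2\nu})\ge1$.
\end{proof}

\subsection{Surgery along a long submanifold}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $N=n-3$ and $j=n-4-k\ge0$. Constants now depend only on $n$ and $k$. A number $\lambda\le1/4$ of this kind is specified in Step~4; the choices that lead to it involve neither $\lambda$ nor $K$. Let $P$ be the punctured sphere of Proposition~\ref{prop:cones}. We modify $S^N\times P$ in the same way near each puncture, at a scale $w$ that is small in terms of $K$.

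\step1{Strict positivity at scale $w$}
Let $\chi$ be a cutoff equal to one on $[0,\rho_K/2]$ and to zero near $\rho_K$. Put $L=4N+4$ and, for a small $\eps>0$,
\[
 u=\eps\chi W(\rho/w),\qquad f=e^u,\qquad h=\lambda e^{Lu}\sin\rho.
\]
Replace the product metric by $d\rho^2+f^2g_{S^N}+h^2g_{S^2}$. For $\rho\ge\rho_K/2$ the change tends to zero smoothly with $w$, so $\Ric>1$ there.

For $\rho\le\rho_K/2$, put $\omega=w^{-2}W_1(\rho/w)$ and $\mathcal Du=u''+2u'\cot\rho$. By \eqref{eq:W},
\[
 \mathcal Du\le-\tfrac18\eps\omega,\quad |u''|\le\eps\omega,\quad u'^2\le\eps^2\omega,\quad -\frac\eps{4\rho}\le u'<0.
\]
For $\eps$ small in terms of $n$, this gives $0<h'\le1/2$ and
\begin{align*}
 \Ric_\rho&=2-N(u''+u'^2)-2L\,\mathcal Du-2L^2u'^2\ge2+\eps\omega/10,\\
 \Ric_{S^N}&=(N-1)e^{-2u}-\mathcal Du-(N+2L)u'^2\ge3/2+\eps\omega/10,\\
 \Ric_{S^2}&=\frac{1-h'^2}{h^2}+1-L\,\mathcal Du-L^2u'^2-Nu'\frac{h'}h>1.
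\end{align*}
Replace $\{\rho<w/8\}$ by the product of $(S^N,f(w/8)^2g_{S^N})$ with the small ball in the unit three-sphere whose boundary has radius $h(w/8)$. Lemma~\ref{lem:glue} applies, since $f'<0$ and $\sqrt{1-h^2}>h'$. We obtain a smooth metric with $\Ric>1$ on $S^N\times S^3$.

From now on multiply the metric by $w^{-2}$. On $w/4\le\rho\le3w$ it has the form $g+\lambda^2e^{2\psi}g_{S^2}$, where
\[
 g=w^{-2}(d\rho^2+f^2g_{S^N}),\qquad e^\psi=w^{-1}e^{Lu}\sin\rho.
\]
The Ricci tensor of such a warped product has no mixed part. On the base and the fiber it equals, respectively,
\[
 \Rc(g,\psi)=\Ric_g-2\nabla^2\psi-2\,d\psi\otimes d\psi,\qquad
 \lambda^{-2}e^{-2\psi}-\Delta\psi-2|d\psi|^2.
\]
We have shown that $\Rc(g,\psi)\ge\mu_0>0$, with $\mu_0$ independent of $w$, $K$ and $\lambda$. Choose $\rho_w\in(w/2,2w)$ with $\psi(\rho_w)=0$.

\step2{The submanifold}
Take a Hamiltonian cycle in the grid $\{1,\dots,2p\}^N$, with $p$ comparable to $1/w$, and round its corners in a fixed way. The resulting curve in $\R^N$ has length $\ell\ge cw^{-N}$, bounded derivatives of every order, and a tubular neighborhood of uniform radius. It has a normal frame with bounded derivatives: take a parallel frame and undo its holonomy along a unit arc. Let $\Gamma\cong S^1\times S^j$ be the union of the spheres of a fixed small radius in the spans of the first $j+1$ frame vectors. Let $s:\Gamma\to\R/\ell\mathbb Z$ be the projection to the curve.

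Carry $\Gamma$ into an open hemisphere of $S^N\times\{\rho_w\}$ by $x\mapsto\iota(wx)$, where $\iota$ is a fixed chart. Its normal bundle in this level has rank $k$, and it has an orthonormal frame with bounded derivatives. Let $y'\in\R^k$ be the corresponding normal coordinates. Put
\[
 y_{k+1}=(\rho-\rho_w)/w,\qquad y=(y',y_{k+1}),\qquad t=|y|.
\]
For a uniform $r_0\le1/4$, these are coordinates on $\{|y'|\le r_0\}$. On $\{t\le r_0\}$ we have
\[
 g=\bar g+E,\qquad \bar g=g_\Gamma+|dy|^2.
\]
Both $E$ and $\psi$ vanish on $\Gamma$ and have uniformly bounded $C^2$ norms. The curvature of $g_\Gamma$ and the differential of $s$ are uniformly bounded.

\step3{Straightening near $\Gamma$}
For a small $t_0$, let $\zeta(t)$ be a cutoff at scale $t_0$ that vanishes for $t\le2t_0$ and equals one for $t\ge3t_0$. Put $g_1=\bar g+\zeta E$ and $\psi_1=\zeta\psi$. These data are $O(t)$-close to $(\bar g,0)$ and have bounded first derivatives, and
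\begin{equation}\label{eq:loss}
 |\Rc(g_1,\psi_1)|\le C/t\qquad(t_0\le t\le3t_0).
\end{equation}

We compensate by a conformal change. Put $\gamma=1-1/n$ and $\varphi=-\eta t^\gamma$, with $0<\eta\le1$. The base has dimension $n-2$, so
\[
 \Rc(e^{2\varphi}g_1,\psi_1)-\Rc(g_1,\psi_1)=-(n-4)\nabla^2\varphi-(\Delta\varphi)g_1+O(|d\varphi|+|d\varphi|^2).
\]
For the metric $\bar g$, the least eigenvalue of the first two terms on the right is
\[
 \eta\gamma t^{\gamma-2}\bigl(k-(n-3)(1-\gamma)\bigr)\ge\tfrac12\eta t^{\gamma-2}.
\]
All remaining terms, including the effect of $g_1-\bar g$, are $O(\eta t^{2\gamma-2})$. So there is $r_1<r_0/2$, independent of $\eta$ and $t_0$, such that the change is at least $\frac14\eta t^{\gamma-2}$ for $t\le r_1$.

Cut $\varphi$ off between $r_1$ and $2r_1$, and fix $\eta$ so small that $\Rc\ge\mu_0/2$ there. If $t_0$ is small, the gain $\frac14\eta t^{\gamma-2}$ exceeds the loss \eqref{eq:loss} by at least one. The Ricci curvature of the fiber is at least $c\lambda^{-2}-C/t_0$, which exceeds one if $\lambda\le t_0$. Thus
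\[
 e^{2\varphi}g_1+\lambda^2e^{2\psi_1}g_{S^2}
\]
has a uniform positive lower Ricci bound on $\{t_0\le t\le r_0\}$.

Put $F_0=e^{\varphi(t_0)}$, $A_0=F_0t_0$ and $\delta=\eta\gamma t_0^\gamma$. The boundary $\{t=t_0\}$ has the metric
\[
 F_0^2g_\Gamma+A_0^2g_{S^k}+\lambda^2g_{S^2}.
\]
In the direction of increasing $t$, its principal curvatures on the three factors are
\begin{equation}\label{eq:outer}
 -\delta/A_0,\qquad (1-\delta)/A_0,\qquad 0.
\end{equation}

\step4{The surgery}
With $Z$ as in Lemma~\ref{lem:core}, put
\[
 R=t_0^{-1/(2\nu)},\qquad \theta=t_0^{3/2},\qquad F=F_0\exp\bigl(\theta(1-A^2/R^2)\bigr).
\]
Give $\Gamma\times\{A\le R\}$ the metric $F^2g_\Gamma+(A_0/R)^2g_Z$. Its boundary is isometric to $\{t=t_0\}$ if we define
\[
 \lambda=A_0\sqrt{1-t_0}/(\nu R).
\]
For small $t_0$ we have $\lambda\le t_0\le1/4$, as required above. The outward principal curvatures of the boundary are $-2\theta\sqrt{1-t_0}/A_0$, $\sqrt{1-t_0}/A_0$, and a positive number. They exceed those in \eqref{eq:outer}, because $t_0/\delta\to0$ as $t_0\to0$.

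By Lemma~\ref{lem:core}, the Ricci curvature is at least
\begin{align*}
 A_0^{-2}(\nu t_0-C\theta)&\quad\text{in the directions of }Z,\\
 A_0^{-2}(\theta-C\theta^2)-C&\quad\text{in the directions of }\Gamma.
\end{align*}
There is no mixed part, and both bounds tend to infinity as $t_0\to0$. We now fix $t_0$, and with it $\lambda$.

In the original scale, the pieces modified in Steps~3 and~4 have $\Ric\ge cw^{-2}>1$. Lemma~\ref{lem:glue} joins them. Doing this at all $K$ punctures gives a closed manifold $X$ with $\Ric>1$ and volume at least $v_\lambda\Vol(S^N)$.

The manifold $X$ is simply connected. Indeed, we removed from $S^N\times S^3$ neighborhoods of submanifolds of codimension $k+1\ge3$. Each component of an inserted piece $\Gamma\times S^k\times D^3$ has connected boundary, which carries its fundamental group.

\step5{The lower bound}
We return to the rescaled metric and consider one puncture. Choose a Lipschitz map $\pi:\R^k\to S^k$ that sends $\{|\xi|\ge1\}$ to a point $*$ and is a diffeomorphism from the open unit ball onto $S^k\setminus\{*\}$. For $t\ge t_0$, $|y'|\le r_0$ and $y_{k+1}<0$, put
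\[
 \Psi=\pi\left(\frac{y'}{\min\{-y_{k+1},r_1\}}\right).
\]
For $y_{k+1}\le-r_1$, this depends only on the point of $S^N$, so it extends over the cap of Step~1. On $\{t=t_0\}$ it depends only on $y/|y|\in S^k$. So it extends over the inserted piece through the projection to $S^k$. Put $\Psi=*$ everywhere else.

The map $\Psi:X\to S^k$ has uniformly bounded Lipschitz constant, because $t_0$ and $R$ are fixed and the smoothings are $C^0$-small. The function $s$ extends to $O=\{\Psi\ne*\}$ through the projection to $\Gamma$, with uniformly bounded local Lipschitz constant. The sets $O$ for different punctures are disjoint.

Choose $\gamma_0,\gamma_1$ in the same component of $\Gamma$, with $s(\gamma_0)=0$ and $s(\gamma_1)=\ell/2$. The cycle $\{\gamma_0,\gamma_1\}\times S^k$ in the core $\{A=1\}$ bounds the product of an arc with $S^k$. Let $z$ be the sum of these cycles over the $K$ punctures, and suppose that $\partial Q=z$.

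For almost every $\xi\in S^k\setminus\{*\}$, the slice of $Q$ by $\Psi$ at $\xi$ is a one-chain in $O$. Its boundary is the slice of $z$, which consists of two points with $s$-values $0$ and $\ell/2$. The image of the slice under $s$ therefore contains a half-circle, and the slice has mass at least $c\ell$. The slicing inequality gives $\|Q\|(O)\ge c\ell\ge cw^{-N}$. Summing over the punctures and returning to the original scale, we find
\begin{equation}\label{eq:final}
 \Mass(z)\le CKw^k,\qquad \Mass(Q)\ge cKw^{k+1-N}=cKw^{-j}.
\end{equation}
Let $K\to\infty$ and choose $w$ with $Kw^k\to0$. Multiplying the metrics by $1/(n-1)$ proves the first assertion.

If $k\le n-5$, then $j\ge1$, and we may take $K=1$ and let $w\to0$. The diffeomorphism type of $X$ is determined by the isotopy class of the framed curve in $S^N$. Since $N\ge4$, there are only finitely many such classes, and we pass to a subsequence.
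\end{proof}

\begin{remark}
The bound for homology classes in Theorem~\ref{thm:fill}(i) is sharp in the same sense. Consider the sum of the $K$ tubes $S^1\times S^k$ in the cores. Almost every slice of a homologous cycle is mapped by $s$ onto the whole circle. So the least mass in this class of $H_{k+1}(X;\Zt)$ satisfies the lower bound in \eqref{eq:final}.
\end{remark}

\section{Relative filling and a geometric application}\label{sec:relative}

We use the transfer principle of Zhang and Zhu \cite[Proposition~6.3]{ZZ}. Suppose that the smooth double of $M$ has a metric that is $\Lambda$-bilipschitz to the given one on each half and satisfies $\HF_k(L)\le aL+b$. Then
\begin{equation}\label{eq:transfer}
 \HF_k(M,\partial M;L)\le\Lambda^{2k+1}aL+\tfrac12\Lambda^{k+1}b.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
Choose a smooth function $\phi$ on $M$ with outward normal derivative one. For small $\eps>0$, the metric $e^{2\eps\phi}g$ has strictly convex boundary and $\Ric>-n$, and it is $2$-bilipschitz to $g$. By Lemma~\ref{lem:glue}, the double has a smooth metric with $\Ric>-n$ that is $3$-bilipschitz to $g$ on each half. After a fixed rescaling, the double belongs to $\mathcal C^-(n,v',D')$, with $v',D'$ depending only on $n,v,D$. Theorem~\ref{thm:fill} and \eqref{eq:transfer} give the estimate.

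For the last assertion, note that the metric of Step~1 in the proof of Theorem~\ref{thm:example} is invariant under the isometries of $S^N$. The surgeries can be confined to an open hemisphere. Let $M$ be the part of $X$ over the closed hemisphere. Its boundary is totally geodesic, its volume is bounded below, and Myers' theorem bounds its diameter. The maps $\Psi$ equal $*$ near $\partial M$, so Step~5 applies without change to relative fillings.
\end{proof}

In dimension four we obtain the mass bound of \cite[Theorem~1.3]{ZZ} from intrinsic hypotheses, with no upper curvature bound.

\begin{corollary}
Let $M^4$ be compact and connected with nonempty convex boundary. Suppose that $\Ric\ge-3$, $\Vol(M)\ge v$, $\diam(M)\le D$ and $H_1(M,\partial M;\Zt)=0$. Then $M$ contains a nonzero integral two-varifold of mass at most $C(v,D)$ that is stationary with free boundary and almost minimizing modulo two in small relative annuli.
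\end{corollary}

\begin{proof}
Under the homology hypothesis, \cite[Theorem~1.2]{ZZ} gives such a varifold of mass at most $60\,\HF_1(M,\partial M;2D_0)$, where $D_0\le D$ is the largest distance to the boundary. Apply Corollary~\ref{cor:relative} with $n=4$ and $k=1$.
\end{proof}

\end{document}
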